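# Unweighted RCD spaces are non-collapsed: a proof by counting preimages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brena and Gennaioli proved that an $n$-rectifiable $\mathrm{RCD}(K,\infty)$ space with reference measure $\mathcal H^n$ is an $\mathrm{RCD}(K,n)$ space. Their proof rests on the boundary rectifiability theorem for metric currents. We give a short proof of the full theorem without currents, differential forms or sets of finite perimeter. It rests on the area formula and on the fact that the gradient of a Sobolev function on $\mathbb R^n$ vanishes almost everywhere on a level set.

## 1. Introduction

Throughout, $(X,d)$ is a complete separable metric space, $n\ge1$ is an integer, $K\in\mathbb R$, and $m=\mathcal H^n$ is nonzero and finite on bounded sets. The space is *$n$-rectifiable* if countably many Lipschitz images of subsets of $\mathbb R^n$ cover it up to an $m$-null set.

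**Theorem** (Brena–Gennaioli [BG, Theorems 1.1 and 1.3]). *Let $(X,d,\mathcal H^n)$ be an $n$-rectifiable $\mathrm{RCD}(K,\infty)$ space. Then*
$$\Delta f=\operatorname{tr}\operatorname{Hess}f\quad\text{a.e., for every } f\in\mathrm{Test}(X),\tag{1}$$
*and $(X,d,\mathcal H^n)$ is a non-collapsed $\mathrm{RCD}(K,n)$ space.*

**Corollary** ([BG, Theorem 1.2]). *If $(X,d,\mathcal H^n)$ is $\mathrm{RCD}(K,N)$ for some $N<\infty$, then it is $\mathrm{RCD}(K,n)$.*

### Previous results

The Corollary was conjectured by Honda [Ho, Conjecture 4.2]. For $N<\infty$, and under a locally uniform lower bound on $m(B_r(x))/r^n$, identity (1) follows from the integration by parts formula of Brena, Gigli, Honda and Zhu [BGHZ, Theorem 4.1]. The passage from (1) to the dimension bound is standard; see [BGHZ, Theorem 2.22].

The proof in [BG] first identifies the tangent module, using a Poincaré inequality and the theory of Lipschitz differentiability spaces. It then builds a metric current from a Sobolev orthonormal frame on a set of finite perimeter. The boundary of this current is computed by exterior calculus and a Gauss–Green formula, and the current is shown to be integral. The conclusion comes from the boundary rectifiability theorem of Ambrosio and Kirchheim [AK], together with the singularity of perimeter measures.

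For $N<\infty$, Ren [R, Theorem 1.2] has since identified $\operatorname{tr}\operatorname{Hess}f-\Delta f$ as a distributional derivative of the logarithmic density of a general reference measure. This gives a second route to the Corollary. It uses Green kernel estimates and blow-up on $X\times\mathbb R^3$, and does not cover $N=\infty$.

### What is new

The statement is that of [BG]. The contribution is the proof, which uses none of the tools in the last two paragraphs.

On a Riemannian manifold, take coordinates $u=(u_1,\dots,u_n)$ with Jacobian $J$. Identity (1) for the functions $u_k$ is a rearrangement of the Piola identity $\operatorname{div}Y_i=0$, where $Y_i=J\,\partial/\partial u_i$. On an RCD space the fields $Y_i$ still make sense, although $u$ is not known to be injective on any open set. We therefore sum over the fibres of $u$, setting
$$S\varphi(y)=\sum_{u(x)=y}\varphi(x).$$
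The area formula gives $\partial_iS\varphi=S\big(\operatorname{div}(\varphi Y_i)/J\big)$. Suppose that $\varphi$ equals $1$ at one point of a fibre and $0$ at the others. Then $S\varphi=1$ there, so almost everywhere its derivative vanishes. This is the Piola identity.

The idea that integer multiplicity forces (1) is due to [BG]. Pushing forward to $\mathbb R^n$ to obtain a weakly differentiable function is a familiar device in the theory of currents [AK]. Section 3 proves the required area formula by a short heat flow argument. Its identity (7) is an analogue of Cheeger's theorem that $|\nabla f|=\operatorname{lip}f$ on doubling spaces with a Poincaré inequality [C], which we do not use.

## 2. Standard background

Replacing $X$ by $\operatorname{supp}m$, we assume that $m$ has full support. We write $\operatorname{Lip}f$ for the Lipschitz constant and
$$\operatorname{lip}f(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)},$$
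with value $0$ at isolated points.

We use the same definition of $\mathrm{RCD}(K,N)$ as [BG]. Three of its conditions do not involve $N$: a volume bound $m(B_r(x_0))\le Ce^{Cr^2}$, the Hilbert property of $W^{1,2}=W^{1,2}(X)$, and the Sobolev-to-Lipschitz property. The fourth is the Bochner inequality
$$\frac12\int\Delta\varphi\,|\nabla f|^2\,dm\ge\int\varphi\Big(\frac{(\Delta f)^2}{N}+\nabla f\cdot\nabla\Delta f+K|\nabla f|^2\Big)dm.\tag{2}$$
It is required for all $f\in D(\Delta)$ with $\Delta f\in W^{1,2}$, and all $0\le\varphi\in D(\Delta)\cap L^\infty$ with $\Delta\varphi\in L^\infty$.

The test functions are
$$\mathrm{Test}(X)=\{f\in D(\Delta)\cap L^\infty:\ |\nabla f|\in L^\infty,\ \Delta f\in W^{1,2}\}.$$
We always use their Lipschitz representatives.

The proof of the Theorem uses the following facts. Facts (A)–(C) hold on every $\mathrm{RCD}(K,\infty)$ space, whatever its reference measure. Facts (D) and (E) do not involve curvature.

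**(A) First-order calculus** [G, Chapter 2]. Gradients generate the tangent module $L^2(TX)$, which has a pointwise scalar product. If $g\in L^2$ is an upper gradient of $f\in W^{1,2}$, then $|\nabla f|\le g$ a.e. Gradients are *local*: $\nabla f=0$ a.e. on each level set of $f$. The algebra
$$\mathcal A=\mathbb R+(W^{1,2}\cap L^\infty)$$
is stable under composition with Lipschitz functions of one variable and with smooth functions of several variables. The Leibniz and chain rules hold in it.

**(B) Heat flow** ([AGS, §6], and [AGMR] for infinite measure). If $f\in L^2\cap L^\infty$ and $t>0$, then $h_tf\in\mathrm{Test}(X)$ and $\|h_tf\|_\infty\le\|f\|_\infty$. If $f\in W^{1,2}$ is bounded and Lipschitz, the Bakry–Émery estimate holds in the form
$$\operatorname{Lip}(h_tf)\le e^{-Kt}\operatorname{Lip}f,\qquad(\operatorname{lip}h_tf)^2\le e^{-2Kt}h_t(|\nabla f|^2)\quad\text{a.e.}$$

**(C) Hessian** ([S], [G, §3.1 and Theorem 3.3.8]). For test functions $f,g,h$ we have $\nabla f\cdot\nabla g\in W^{1,2}\cap L^\infty$, and the tensor $\operatorname{Hess}f$ satisfies
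$$2\operatorname{Hess}f(\nabla g,\nabla h)=\nabla g\cdot\nabla(\nabla f\cdot\nabla h)+\nabla h\cdot\nabla(\nabla f\cdot\nabla g)-\nabla f\cdot\nabla(\nabla g\cdot\nabla h).\tag{3}$$
For test functions $f$, inequality (2) holds with $|\operatorname{Hess}f|_{\mathrm{HS}}^2$ in place of $(\Delta f)^2/N$.

**(D) Rectifiable metric spaces** (Kirchheim [Ki, Theorem 2, Lemma 4, Theorem 7]). Up to an $\mathcal H^n$-null set, an $n$-rectifiable space is a countable disjoint union of *charts* $U=\psi(A)$, with $A\subset\mathbb R^n$ compact and $\psi:A\to U$ bi-Lipschitz. For a.e. $z\in A$ there is a norm $\|\cdot\|_z$ on $\mathbb R^n$ such that
$$d(\psi(z'),\psi(z))=\|z'-z\|_z+o(|z'-z|)\quad\text{as }A\ni z'\to z.\tag{4}$$
On each chart these norms are measurable in $z$ and uniformly comparable to the Euclidean norm. With $\omega_n$ the volume of the Euclidean unit ball,
$$\mathcal H^n|_U=\psi_\#(\rho\,\mathcal L^n|_A),\qquad\rho(z)=\frac{\omega_n}{\mathcal L^n(\{v:\|v\|_z\le1\})}.\tag{5}$$

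**(E) Euclidean facts** [EG]. We use Rademacher's theorem and the area formula for Lipschitz maps $\mathbb R^n\to\mathbb R^n$. We also use that $DF=0$ a.e. on each level set of a function $F\in W^{1,1}_{\mathrm{loc}}(\mathbb R^n)$.

From now on $X$ is as in the Theorem.

## 3. The area formula

For an $n$-tuple $u=(u_1,\dots,u_n)$ of bounded Lipschitz functions in $W^{1,2}$, put
$$J_u=\sqrt{\det(\nabla u_i\cdot\nabla u_j)}.$$

**Lemma 1.** *The tangent module has dimension $n$. For every such $u$ and every Borel function $g\ge0$,*
$$\int_Xg\,J_u\,dm=\int_{\mathbb R^n}\sum_{x\in u^{-1}(y)}g(x)\,dy.\tag{6}$$

*Proof.* Fix a chart $U=\psi(A)$. For a Lipschitz function $f$ on $X$, let $\hat f$ be an extension of $f\circ\psi$ to $\mathbb R^n$ with the same Lipschitz constant. Let $z$ be a density point of $A$ at which $\hat f$ is differentiable and (4) holds. Then
$$\operatorname{lip}(f|_U)(\psi(z))=\|D\hat f(z)\|_z^*,$$
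where $\|\cdot\|_z^*$ is the dual norm. We claim that, for bounded Lipschitz $f\in W^{1,2}$,
$$|\nabla f|=\operatorname{lip}(f|_U)\quad\text{a.e. on }U.\tag{7}$$
By locality we may assume that $f$ has bounded support.

The function equal to $\operatorname{lip}(f|_U)$ on $U$ and to $\operatorname{lip}f$ elsewhere is an upper gradient of $f$. Indeed, for a Lipschitz curve $\gamma$, the set $\gamma^{-1}(U)$ has at most countably many isolated points. At its other points the derivative $(f\circ\gamma)'$, when it exists, can be computed along $\gamma^{-1}(U)$. So (A) gives "$\le$" in (7).

For the converse, let $f_t=h_tf$ with $0<t\le1$. By (B) these functions are uniformly bounded and uniformly Lipschitz, and they tend to $f$ in $L^2$ as $t\to0$. By Arzelà–Ascoli, along a sequence $t\to0$ the functions $\hat f_t$ converge locally uniformly to a Lipschitz function, which equals $\hat f$ a.e. on $A$. Hence $D\hat f_t\rightharpoonup D\hat f$ weakly in $L^2(A;\mathbb R^n)$. The functional $\xi\mapsto\int_A(\|\xi(z)\|_z^*)^2\rho\,dz$ is convex and continuous on this space, so it is weakly lower semicontinuous. Using (B) again,
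$$\int_U\operatorname{lip}(f|_U)^2\,dm\le\liminf_{t\to0}\int_U\operatorname{lip}(f_t|_U)^2\,dm\le\lim_{t\to0}e^{-2Kt}\int_Uh_t(|\nabla f|^2)\,dm=\int_U|\nabla f|^2\,dm,$$
with limits taken along the sequence. Together with "$\le$", this proves (7).

Extend the components of $\psi^{-1}$ to Lipschitz functions $\pi_1,\dots,\pi_n$ on $X$ with bounded support, and set $M=(\nabla\pi_i\cdot\nabla\pi_j)\circ\psi$. Apply (7) to $\sum_i\xi_i\pi_i$ for all $\xi\in\mathbb Q^n$. For a.e. $z\in A$ we obtain
$$(\|\xi\|_z^*)^2=\xi^{T}M(z)\,\xi\quad\text{for all }\xi\in\mathbb R^n.$$
Thus $M$ is positive definite and $\|v\|_z^2=v^TM(z)^{-1}v$. By (5), $\rho=(\det M)^{-1/2}$. Polarizing (7) gives
$$(\nabla f\cdot\nabla h)\circ\psi=D\hat f\,M\,(D\hat h)^T\quad\text{a.e. on }A\tag{8}$$
for all bounded Lipschitz $f,h\in W^{1,2}$.

By (8), every Gram matrix of gradients of such functions has rank at most $n$ a.e. on $U$, while that of $\nabla\pi_1,\dots,\nabla\pi_n$ has rank $n$. Such functions are dense in $W^{1,2}$, by truncation and (B). So the tangent module has dimension $n$ on $U$.

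Taking determinants in (8) gives
$$(J_u\circ\psi)\,\rho=|\det D\hat u|.$$
For $g$ vanishing outside $U$, formula (6) is therefore the Euclidean area formula for $\hat u$. Now sum over the charts. The remaining $\mathcal H^n$-null set contributes to neither side, because its image under the Lipschitz map $u$ is Lebesgue null. ∎

## 4. Counting preimages

**Lemma 2.** *Let $u\in\mathrm{Test}(X)^n$. Then $\Delta u_1=\operatorname{tr}\operatorname{Hess}u_1$ a.e. on $\{J_u>0\}$.*

*Proof.* Fix a bounded, symmetric, positive semidefinite Borel representative of the matrix $G_{ij}=\nabla u_i\cdot\nabla u_j$, and write $J=\sqrt{\det G}$. It suffices to prove the identity on
$$\Omega=B\cap\{J>\varepsilon\},$$
where $B$ is an open ball and $\varepsilon>0$. With $\operatorname{cof}G$ the cofactor matrix, define
$$J_\varepsilon=\sqrt{\max\{\det G,\varepsilon^2\}},\qquad a_{ij}=\frac{(\operatorname{cof}G)_{ij}}{J_\varepsilon},\qquad Y_i=\sum_ja_{ij}\nabla u_j.$$
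By (A) and (C), the functions $J_\varepsilon$ and $a_{ij}$ belong to $\mathcal A$. On $\Omega$ we have $(a_{ij})=JG^{-1}$, and hence
$$Y_i\cdot\nabla u_k=J\delta_{ik}\quad\text{a.e. on }\Omega.\tag{9}$$

Fix a real-valued Borel representative of
$$\operatorname{div}Y_i:=\sum_j\big(a_{ij}\Delta u_j+\nabla a_{ij}\cdot\nabla u_j\big)\in L^2.$$
Testing $\Delta u_j$ against $a_{ij}\eta$ shows that
$$\int Y_i\cdot\nabla\eta\,dm=-\int\eta\operatorname{div}Y_i\,dm\quad\text{for all }\eta\in W^{1,2}\cap L^\infty.\tag{10}$$

**Step 1: sums over fibres are Sobolev functions.** For $y\in\mathbb R^n$ and a Borel function $g$ on $\Omega$, put
$$F_y=\Omega\cap u^{-1}(y),\qquad Sg(y)=\sum_{x\in F_y}g(x).$$
We have $m(\Omega)<\infty$, and $J$ is bounded and positive on $\Omega$. So (6) has three consequences:

- $F_y$ is finite for a.e. $y$.
- $\Omega\cap u^{-1}(Z)$ is $m$-null whenever $Z\subset\mathbb R^n$ is Lebesgue null.
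- If $g\in L^1(\Omega)$, then $Sg\in L^1(\mathbb R^n)$ and $\int Sg\,dy=\int_\Omega gJ\,dm$.

Let $\varphi\in W^{1,2}\cap L^\infty$ be a Borel function that vanishes outside $\Omega$. By locality, we can choose a Borel representative of $Y_i\cdot\nabla\varphi$ that vanishes at every point where $\varphi\in\{0,1\}$. Set
$$w_{i,\varphi}=\frac{\varphi\operatorname{div}Y_i+Y_i\cdot\nabla\varphi}{J}\in L^1(\Omega).$$
For $\zeta\in C_c^\infty(\mathbb R^n)$,
$$\begin{aligned}
\int_{\mathbb R^n}S\varphi\;\partial_i\zeta\,dy
&=\int_\Omega\varphi\,(\partial_i\zeta)(u)\,J\,dm&&\text{by (6)}\\
&=\int_X\varphi\;Y_i\cdot\nabla(\zeta\circ u)\,dm&&\text{by (9) and the chain rule}\\
&=-\int_\Omega\zeta(u)\,w_{i,\varphi}\,J\,dm&&\text{by (10) with }\eta=\varphi\,\zeta(u)\\
&=-\int_{\mathbb R^n}\zeta\;Sw_{i,\varphi}\,dy&&\text{by (6).}
\end{aligned}$$
Thus $S\varphi\in W^{1,1}(\mathbb R^n)$ and $\partial_iS\varphi=Sw_{i,\varphi}$. By (E), for a.e. $y$,
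$$S\varphi(y)=1\quad\Longrightarrow\quad Sw_{i,\varphi}(y)=0\ \text{ for all }i.\tag{11}$$

**Step 2: $\operatorname{div}Y_i=0$ a.e. on $\Omega$.** Let $\tau(s)=\min\{1,\max\{s,0\}\}$, and let $P\subset X$ be countable and dense. For $p\in P$ and integers $k\ge1$ with $B_{2/k}(p)\subset B$, define
$$\varphi_{p,k}=\tau\big(2-k\,d(\cdot,p)\big)\;\tau\big(k(\det G-\varepsilon^2)\big).$$
These countably many functions belong to $W^{1,2}\cap L^\infty$ and vanish outside $\Omega$. So there is a single null set $Z\subset\mathbb R^n$ such that, for $y\notin Z$, the fibre $F_y$ is finite and (11) holds for every $\varphi_{p,k}$.

Almost every $x\in\Omega$ satisfies $y:=u(x)\notin Z$. Fix such an $x$. Choose $k$ so large that $k(\det G(x)-\varepsilon^2)\ge1$, that $B_{3/k}(x)\subset B$, and that $B_{3/k}(x)\cap F_y=\{x\}$. Choose $p\in P$ with $d(p,x)<1/k$.

Then $\varphi=\varphi_{p,k}$ equals $1$ at $x$ and $0$ at all other points of $F_y$. In particular, our representative of $Y_i\cdot\nabla\varphi$ vanishes on all of $F_y$. Therefore
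$$S\varphi(y)=1,\qquad Sw_{i,\varphi}(y)=\frac{\operatorname{div}Y_i(x)}{J(x)}.$$
By (11), $\operatorname{div}Y_i(x)=0$.

**Step 3: the trace identity.** All identities in this step hold a.e. on $\Omega$. There we have $\sum_iG_{1i}a_{ij}=J_\varepsilon\delta_{1j}$ and $J_\varepsilon^2=\det G$. By locality we may differentiate both relations, which gives
$$\sum_iG_{1i}\nabla a_{ij}=\delta_{1j}\nabla J_\varepsilon-\sum_ia_{ij}\nabla G_{1i},\qquad\nabla J_\varepsilon=\frac12\sum_{i,j}a_{ij}\nabla G_{ij}.$$
Combining these with Step 2,
$$\begin{aligned}
0=\sum_iG_{1i}\operatorname{div}Y_i
&=J\Delta u_1-\sum_{i,j}a_{ij}\Big(\nabla u_j\cdot\nabla G_{1i}-\frac12\nabla u_1\cdot\nabla G_{ij}\Big)\\
&=J\Delta u_1-J\sum_{i,j}(G^{-1})_{ij}\operatorname{Hess}u_1(\nabla u_i,\nabla u_j).
\end{aligned}$$
The last equality uses (3) and the symmetry of $(a_{ij})=JG^{-1}$. By Lemma 1, the fields $\nabla u_1,\dots,\nabla u_n$ form a basis of the tangent module on $\Omega$. Their Gram matrix is $G$, so the last sum is $\operatorname{tr}\operatorname{Hess}u_1$. ∎

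## 5. Proof of the Theorem and the Corollary

**The identity (1).** Let $f\in\mathrm{Test}(X)$ and $u\in\mathrm{Test}(X)^n$. At a.e. point of $\{J_u>0\}$, at least one of the tuples
$$(f,u_2,\dots,u_n),\qquad(f+u_1,u_2,\dots,u_n)$$
has linearly independent gradients. Apply Lemma 2 to these two tuples and to $u$. Since $\Delta-\operatorname{tr}\operatorname{Hess}$ is linear, (1) holds a.e. on $\{J_u>0\}$.

Countably many sets of this form cover almost all of $X$. Indeed, take a chart $U$ and the functions $\pi=(\pi_1,\dots,\pi_n)$ from the proof of Lemma 1. Then $h_t\pi\in\mathrm{Test}(X)^n$, and $h_t\pi\to\pi$ in $W^{1,2}$. So along a sequence $t\to0$ we have $J_{h_t\pi}\to J_\pi>0$ a.e. on $U$. This proves (1).

**The dimension bound.** The tangent module has dimension $n$, so (1) and the Cauchy–Schwarz inequality give
$$|\operatorname{Hess}f|_{\mathrm{HS}}^2\ge\frac{(\Delta f)^2}{n}.$$
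By (C), inequality (2) holds with $N=n$ for all test functions $f$.

For fixed $\varphi$, both sides of (2) are continuous in $f$ for the norm $\|f\|_{W^{1,2}}+\|\Delta f\|_{W^{1,2}}$. Let $f\in D(\Delta)$ with $\Delta f\in W^{1,2}$, and put $f^k=\max\{-k,\min\{f,k\}\}$. Then $f^k\to f$ in $L^2$, and $h_tf^k\in\mathrm{Test}(X)$ by (B). By the spectral theorem, $h_tf^k\to h_tf$ in the above norm as $k\to\infty$, and $h_tf\to f$ in that norm as $t\to0$. Hence (2) holds for $f$ with $N=n$.

The space is therefore $\mathrm{RCD}(K,n)$. It is non-collapsed by definition, since $m=\mathcal H^n$. ∎

**The Corollary.** As in [BG], we only need to check rectifiability. By Mondino–Naber [MN] and Kell–Mondino [KM], an $\mathrm{RCD}(K,N)$ space with $N<\infty$ is covered, up to an $m$-null set, by countably many bounded Borel sets $E$ with the following property: for some $k$, the set $E$ is bi-Lipschitz to a subset of $\mathbb R^k$ and $m|_E\ll\mathcal H^k$. If $m=\mathcal H^n$ and $m(E)>0$, then $\mathcal H^n(E)$ and $\mathcal H^k(E)$ are both positive and finite, so $k=n$. Thus $X$ is $n$-rectifiable, and the Theorem applies. ∎

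**Remark (local version).** The same proof gives [BG, Corollary 1.6]. Let $(X,d,m)$ be any $\mathrm{RCD}(K,\infty)$ space, and let $O$ be an $n$-rectifiable open set on which $m=\mathcal H^n$. In Lemma 1, take the charts inside $O$ and let $g$ vanish outside $O$. In Lemma 2, take $B\subset O$. Then (1) holds a.e. on $O$, and (2) holds with $N=n$ for every admissible $\varphi$ that vanishes outside $O$.
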